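# Bounded commutators from $L^p$ to $L^q$, $q<p$, are compact for arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $q<p$, boundedness and compactness of a Calderón–Zygmund commutator from $L^p$ to $L^q$ are known to be equivalent without weights and with Muckenhoupt weights. We remove the Muckenhoupt conditions. For the Hilbert, Riesz and Beurling transforms, the equivalence holds for all weights, all measurable symbols and all orders. Under an integrability condition it holds for singular integrals that are of weak type $(1,1)$ together with their transposes, with no smoothness or non-degeneracy. For singular measures we find the sharp range of exponents. We also settle the quasi-Banach case of the multilinear lower bound.

## 1. Introduction

### Known results

Let $1<q<p<\infty$, $1/r=1/q-1/p$, and $\dot L^r=L^r(\mathbb R^n)+\mathbb C$.

Hytönen [H1] proved that, for a non-degenerate Calderón–Zygmund operator $T$, the commutator $[b,T]:L^p\to L^q$ is bounded if and only if $b\in\dot L^r$. His necessity result includes the kernels $\Omega(x-y)|x-y|^{-n}$ with $0\ne\Omega\in L^1(S^{n-1})$.

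Hytönen, Li, Tao and Yang [HLTY, Theorem 2.11] proved that these conditions are also equivalent to compactness. They treat Dini kernels, and mean-zero $\Omega\in L^s(S^{n-1})$ with $s>1$.

Now let $u\in A_p$, $v\in A_q$, and let $T$ be non-degenerate with a Dini kernel. Hänninen, Lorist and Sinko [HLS, Theorem A] proved that $[b,T]:L^p(u)\to L^q(v)$ is bounded if and only if

$$\sup_Q\frac{1_Q}{\nu(Q)}\int_Q|b-\langle b\rangle_Q|\in L^r(\nu),\qquad \nu^{1/p+1/q'}=u^{1/p}v^{-1/q}.\tag{1}$$

The strongest previous compactness result known to me is that of Hänninen and Oikari [HO, Theorem 3.1], from December 2026. For the same weights, (1) is equivalent to compactness, provided the modulus of continuity $\varphi$ of the kernel satisfies $\int_0^1\varphi(t)(1+\log\frac1t)\frac{dt}t<\infty$.

Both compactness proofs rely on the description of the symbols. For general weights no such description is available, and we do not give one. We deduce compactness directly from boundedness.

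### Definitions

For measurable $b:\mathbb R^n\to\mathbb C$ and $k\ge1$, put

$$T_b^kf=\sum_{i=0}^k\binom ki(-1)^i\,b^{k-i}\,T(b^if),\qquad \beta=(1+|b|)^k .$$

Thus $T_b^1=[b,T]$. A *test function* is a bounded function $f$ of bounded support such that $b$ is bounded on $\{f\neq0\}$.

We call $T_b^k:X\to Y$ *bounded* (respectively *compact*) if it maps the test functions in the unit ball of $X$ into a bounded (respectively compact) subset of $Y$. For $X=L^p(u)$ with $p<\infty$, these are the usual notions for the unique continuous extension.

A *function space* over a $\sigma$-finite measure is a Banach lattice of measurable functions which is an ideal, has the Fatou property, and contains a strictly positive function. Its Köthe dual is denoted by $X'$.

We call $(X,Y)$ a *Pitt pair* if, for some $1\le q<p\le\infty$,

$$\Big\|\sum f_j\Big\|_X\le C\big\|(\|f_j\|_X)_j\big\|_{\ell^p},\qquad \big\|(\|h_j\|_Y)_j\big\|_{\ell^q}\le C\Big\|\sum h_j\Big\|_Y$$

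for all finite disjointly supported families. The main example is $(L^p(u),L^q(v))$. Variable exponent spaces with $\sup q(\cdot)<\inf p(\cdot)$ give another.

An operator $T$ is *admissible* if:

- $T$ is bounded on $L^2(\mathbb R^n)$;
- $T$ and its transpose $T'$ are of weak type $(1,1)$;
- there is a kernel $K$, locally integrable off the diagonal, such that $\int Tf\,g=\iint K(x,y)f(y)g(x)\,dy\,dx$ for bounded $f,g$ with disjoint compact supports.

Calderón–Zygmund operators with Dini kernels are admissible. So are the rough operators $T_\Omega$ with mean-zero $\Omega\in L\log L(S^{n-1})$, by Seeger's weak type theorem [S]. If $T$ is admissible and $b\in L^k_{\rm loc}$, a bound for $T_b^k$ on test functions extends to all bounded compactly supported $f\in X$, by the weak type estimate and the Fatou property.

For $R\in\mathbb N$, let $\kappa_R=\kappa_R'=1$ on $\{|z|\le2R\}$, and put

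$$\kappa_R(z)=\int_{|x|<R}|K(x,z)|\,dx,\qquad \kappa'_R(z)=\int_{|y|<R}|K(z,y)|\,dy\qquad(|z|>2R).$$

### New results

**Theorem A.** *Let $T$ be principal value convolution with $P(x)|x|^{-n-d}$, where $P\neq0$ is a homogeneous polynomial of degree $d$ with mean zero on the sphere. Let $1\le q<p<\infty$ and $k\ge1$. Let $u,v:\mathbb R^n\to(0,\infty)$ and $b:\mathbb R^n\to\mathbb C$ be arbitrary measurable functions. Then*

$$T_b^k:L^p(u)\to L^q(v)\ \text{ is compact if and only if it is bounded.}$$

*The same holds for every Pitt pair of function spaces on $\mathbb R^n$.*

This covers the Hilbert transform, the Beurling transform, and each Riesz transform of any order.

**Theorem B.** *Let $T$ be admissible and let $(X,Y)$ be a Pitt pair on $\mathbb R^n$. Assume that*

$$\beta\kappa_R\in X'\quad\text{and}\quad\beta\kappa'_R\in Y\qquad\text{for all }R\in\mathbb N.\tag{I}$$

*Then $T_b^k:X\to Y$ is compact if and only if it is bounded.*

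*For $X=L^p(u)$ and $Y=L^q(v)$ with $1<q<2<p<\infty$, condition (I) can be omitted. For every other pair $1<q<p<\infty$, it cannot be omitted in general.*

If $|K(x,y)|\le C|x-y|^{-n}$ and the spaces are $L^p(u)$ and $L^q(v)$, then (I) follows from

$$\int\frac{\beta^{p'}u^{1-p'}}{(1+|x|)^{np'}}\,dx+\int\frac{\beta^{q}\,v}{(1+|x|)^{nq}}\,dx<\infty .$$

Corollary 5 derives the compactness theorems of [HLTY] and [HO] quoted above from Theorem B, with weaker kernel hypotheses.

We next allow Radon measures. Write their Lebesgue decompositions as $\sigma=\sigma_a\,dx+\sigma_s$ and $\omega=\omega_a\,dx+\omega_s$, and let $b$ be a Borel function. A bounded operator $S:L^p(\sigma)\to L^q(\omega)$ is a *realization* of $[b,T]$ if the following hold for Borel test functions $f,g$.

- **(R1)** If $f,g$ have disjoint compact supports, then $\int Sf\,g\,d\omega=\iint(b(x)-b(y))K(x,y)f(y)g(x)\,d\sigma(y)\,d\omega(x)$.
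- **(R2)** If $f\sigma$ and $g\omega$ are absolutely continuous with bounded densities, then $\int Sf\,g\,d\omega=\int[b,T](f\sigma_a)\,g\,\omega_a\,dx$.

**Theorem C.** *Let $T$ be admissible, with $K$ continuous off the diagonal and $|K(x,y)|\le C|x-y|^{-n}$. Let $1<q<p<\infty$, and assume $(1+|b|)(1+|x|)^{-n}\in L^{p'}(\sigma)\cap L^q(\omega)$. Every realization of $[b,T]$ is compact in each of these cases:*

1. *$\sigma_s=\omega_s=0$;*
2. *$\sigma_s=0$ and $p>2$;*
3. *$\omega_s=0$ and $q<2$;*
4. *$\sigma_s\perp\omega_s$ and $q<2<p$.*

*For the Beurling transform, each of statements 2–4 fails for every excluded pair of exponents. Without the assumption $\sigma_s\perp\omega_s$, the conclusion fails for every $1<q<p<\infty$.*

Finally, **Theorem D** in Section 7 removes the assumptions "$q>1$" and "$b$ is real-valued" from the multilinear lower bounds of [HLTY]. This answers the question in [HLTY, Remark 3.8(ii)].

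## 2. A compactness criterion

The tools in this section are classical: the gliding hump behind Pitt's theorem [P], the Kadec–Pełczyński disjointification [KP], and compactness in measure [KZPS]. Related results for regular operators are due to Ando [A] and Dodds and Fremlin [DF]. No regularity is assumed here.

We use these standard facts; see [Z, Chapter 15] and [LT, §§1.a, 1.f].

- The Köthe dual $X'$ is a function space, and $X''=X$ isometrically.
- If $(X,Y)$ is a Pitt pair, so is $(Y',X')$.
- In a Pitt pair, $Y$ and $X'$ have order continuous norms. That is, dominated a.e. convergence implies norm convergence.

Let $(X,Y)$ be a Pitt pair over $\sigma$-finite measures $\sigma$ and $\omega$. Fix finite measures $\tilde\sigma,\tilde\omega$ equivalent to them. Convergence *in measure* refers to these finite measures.

Let $E_N$ and $F_N$ be increasing sets that exhaust the two measure spaces up to null sets, with $1_{E_N}\in X\cap X'$ and $1_{F_N}\in Y\cap Y'$. Put

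$$\mathcal D_1=\bigcup_NL^\infty(E_N),\qquad \mathcal D_2=\bigcup_NL^\infty(F_N).$$

By monotone convergence, $\mathcal D_1$ is norming for $X'$ and $\mathcal D_2$ is norming for $Y$.

Suppose that $S$ and $S'$ are linear maps on $\mathcal D_1$ and $\mathcal D_2$ such that

$$\|Sf\|_Y\le A\|f\|_X,\qquad \int Sf\,g\,d\omega=\int f\,S'g\,d\sigma,\tag{2}$$

with absolutely convergent integrals. Then $\|S'g\|_{X'}\le A\|g\|_{Y'}$, so the setting is symmetric under transposition.

**Proposition 1.** *Assume (2) and the following.*

- **(a)** *For each $N$, the operator $1_{F_N}S:L^\infty(E_N)\to L^1(F_N,\omega)$ is compact.*
- **(b)** *$Sf_j\to0$ in measure for every disjoint sequence in $\mathcal D_1$ that is bounded in $X$.*
- **(b′)** *$S'g_j\to0$ in measure for every disjoint sequence in $\mathcal D_2$ that is bounded in $Y'$.*

*Then $\{Sf:f\in\mathcal D_1,\ \|f\|_X\le1\}$ is relatively compact in $Y$.*

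*Proof.* **Step 1: the convergence in (b) and (b′) holds in norm.** By symmetry it suffices to treat (b). Suppose the claim fails. After passing to a subsequence, $h_j=Sf_j$ tends to zero a.e. and $\|h_j\|_Y\ge\delta>0$.

For fixed $i$, order continuity gives $\||h_i|\wedge|h_j|\|_Y\to0$ as $j\to\infty$. Passing to a further subsequence, we may assume

$$\big\||h_i|\wedge|h_j|\big\|_Y\le\delta\,2^{-i-j}\qquad(i\ne j,\ i,j\geq1).$$

The sets $A_j=\{|h_j|>|h_i|\text{ for all }i\ne j\}$ are disjoint. Outside $A_j$ we have $|h_j|\le\sum_{i\ne j}|h_i|\wedge|h_j|$. Hence $\|h_j1_{A_j^c}\|_Y\le\delta2^{-j}$ and $\|h_j1_{A_j}\|_Y\ge\delta/2$. The two estimates that define a Pitt pair now give

$$c\,\delta J^{1/q}-\delta\le\Big\|\sum_{j\le J}h_j\Big\|_Y\le A\Big\|\sum_{j\le J}f_j\Big\|_X\le CJ^{1/p}.$$

This is impossible for large $J$.

**Step 2: for each $\varepsilon>0$ there is $\eta>0$ such that**

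$$\|S(1_Uf)\|_Y\le\varepsilon\|f\|_X,\qquad\|1_VSf\|_Y\le\varepsilon\|f\|_X\tag{3}$$

**whenever $f\in\mathcal D_1$, $\tilde\sigma(U)<\eta$ and $\tilde\omega(V)<\eta$.**

Suppose the first inequality fails for every $\eta$. Then there are $f_j\in\mathcal D_1$ and $g_j\in\mathcal D_2$, in the unit balls of $X$ and $Y'$, with

$$\tilde\sigma(\{f_j\ne0\})<2^{-j},\qquad\Big|\int f_j\,S'g_j\,d\sigma\Big|>\varepsilon .$$

Put $U_m=\bigcup_{i\ge m}\{f_i\ne0\}$. These sets decrease to a null set. By dominated convergence we can choose $j_1<j_2<\cdots$ so that the functions $\tilde f_l=f_{j_l}1_{U_{j_{l+1}}^c}$ still satisfy $|\int\tilde f_l\,S'g_{j_l}\,d\sigma|>\varepsilon$. The $\tilde f_l$ are disjoint and $\|S\tilde f_l\|_Y>\varepsilon$, which contradicts Step 1.

By symmetry, $\|S'(1_Vg)\|_{X'}\le\varepsilon\|g\|_{Y'}$ when $\tilde\omega(V)$ is small. Duality gives the second inequality in (3).

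**Step 3: total boundedness.** Fix $\varepsilon$, take $\eta$ from Step 2, and choose $N$ with $\tilde\sigma(E_N^c),\tilde\omega(F_N^c)<\eta/2$. If $\|f\|_X\le1$, then

$$\sigma(E_N\cap\{|f|>L\})\le\|1_{E_N}\|_{X'}/L .$$

So there is an $L$ such that $f^\flat=f1_{E_N\cap\{|f|\le L\}}$ satisfies $\|Sf-Sf^\flat\|_Y\le\varepsilon$ for all $f\in\mathcal D_1$ with $\|f\|_X\le1$.

Let $(f_j)$ be a sequence of such functions. By (a), after passing to a subsequence, $(Sf_j^\flat)$ is Cauchy in $L^1(F_N,\omega)$. Choose $\tau>0$ with $\tau\|1_{F_N}\|_Y\le\varepsilon$. For large $i,j$, the set

$$V=F_N^c\cup\{|S(f_i^\flat-f_j^\flat)|>\tau\}$$

has $\tilde\omega(V)<\eta$. By (3), $\|S(f_i^\flat-f_j^\flat)\|_Y\le3\varepsilon$, and so $\|Sf_i-Sf_j\|_Y\le5\varepsilon$. Thus the image contains no infinite $6\varepsilon$-separated set. ∎

The next observation is essentially due to Rosenthal [R].

**Lemma 2.** *Let $X=L^p(\sigma)$ and $Y=L^q(\omega)$ with $1<q<p<\infty$, and assume (2). If $p>2$, then (b) holds. If $q<2$, then (b′) holds.*

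*Proof.* If $p>2$, then $Y$ has cotype $s=\max(2,q)<p$. Suppose $\|Sf_j\|_Y\ge\delta>0$ along a bounded disjoint sequence. With random signs $\epsilon_j$,

$$\delta J^{1/s}\lesssim\mathbb E\Big\|S\sum_{j\le J}\epsilon_jf_j\Big\|_Y\lesssim J^{1/p},$$

a contradiction for large $J$. The second statement follows by transposition. ∎

## 3. Proof of Theorem B

The commutator structure enters only through the following lemma, a measurable analogue of Kasparov's lemma on pseudolocal operators.

**Lemma 3.** *Let $T$ be admissible, and let $G$ be a bounded measurable set on which $b$ is bounded. Then $1_GT_b^k:L^\infty(G)\to L^1(G)$ is compact.*

*Proof.* All operators in this proof act from $L^\infty(G)$ to $L^1(G)$.

Let $E,F\subset G$ be disjoint. If they are compact, then $1_ET1_F$ has a kernel in $L^1(E\times F)$. Approximating this kernel by finite sums of tensor products shows that $1_ET1_F$ is compact. The same follows for measurable $E,F$ from inner regularity and the bound

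$$\|1_UT1_V\|_{L^\infty\to L^1}\le\|T\|_{L^2\to L^2}|U|^{1/2}|V|^{1/2}.$$

Put $T_G=1_GT1_G$. Since

$$[1_E,T_G]=1_ET1_{G\setminus E}-1_{G\setminus E}T1_E,$$

the operator $[a,T_G]$ is compact for every simple function $a$. Moreover,

$$\|[a,T_G]\|_{L^\infty\to L^1}\le2\|T\|_{L^2\to L^2}|G|^{1/2}\|a\|_{L^2(G)}.$$

Hence $[b,T_G]$ is compact. Further commutation with $b$ preserves compactness, because multiplication by $b$ is bounded on both $L^\infty(G)$ and $L^1(G)$. ∎

*Proof of Theorem B.* Compactness trivially implies boundedness. Assume that $T_b^k$ is bounded. Choose a strictly positive $w\in X\cap X'\cap Y\cap Y'$, and put

$$E_N=F_N=G_N=\{x:|x|\le N,\ |b(x)|\le N,\ w(x)\ge1/N\}.\tag{4}$$

Then (2) holds with $S=T_b^k$ and $S'=(-1)^k(T')_b^k$. Lemma 3 gives (a).

Let $h$ be bounded with bounded support, and let $B_R=\{|x|<R\}$. Apply the weak type estimate to $h1_{\{|y|\le2R\}}$. Apply the kernel representation and Chebyshev's inequality to the rest of $h$. This gives

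$$\big|\{x\in B_R:|Th(x)|>t\}\big|\le\frac Ct\int|h|\,\kappa_R .\tag{5}$$

Let $(f_j)\subset\mathcal D_1$ be disjoint and bounded in $X$. For $0\le i\le k$, condition (I) and the order continuity of $X'$ give

$$\int|b^if_j|\,\kappa_R\le\|f_j\|_X\,\big\|1_{\{f_j\ne0\}}\beta\kappa_R\big\|_{X'}\longrightarrow0 .$$

By (5), $T(b^if_j)\to0$ in measure. Multiplication by the finite function $b^{k-i}$ preserves this convergence, so (b) holds.

The same argument applied to $T'$, using $\beta\kappa'_R\in Y$, gives (b′). By Proposition 1, $T_b^k$ maps $\{f\in\mathcal D_1:\|f\|_X\le1\}$ into a compact set $\mathcal K\subset Y$.

By (5), $T$ extends by continuity to all $h$ such that $h\kappa_R\in L^1$ for every $R$. Hence, under (I), the defining formula for $T_b^kf$ makes sense for every $f\in X$.

Let $\|f\|_X\le1$ and $f_N=f1_{G_N\cap\{|f|\le N\}}$. By (5) and dominated convergence, $T_b^kf_N\to T_b^kf$ in measure. A subsequence also converges in $Y$ to an element of $\mathcal K$. Therefore $T_b^kf\in\mathcal K$, and $T_b^k$ is compact on all of $X$.

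For weighted Lebesgue spaces with $1<q<2<p<\infty$, Lemma 2 gives (b) and (b′) without (I). Since $\mathcal D_1$ is dense in $L^p(u)$, compactness follows. The last assertion of the theorem is Example 1 in Section 6. ∎

## 4. Proof of Theorem A

Theorem A is trivial for constant $b$. Otherwise it follows from Theorem B and the next lemma.

**Lemma 4.** *Let $T$ be as in Theorem A, let $(X,Y)$ be a Pitt pair, and suppose that $b$ is not a.e. constant. If $T_b^k:X\to Y$ is bounded, then (I) holds.*

*Proof.* Take $G_N$ as in (4). We prove that $\beta\kappa'_R\in Y$, using only that $T_b^kf\in Y$ for $f\in\bigcup_NL^\infty(G_N)$. The other half of (I) then follows by transposition.

Fix $x_0\in\mathbb R^n$. For large $N$, the function $b$ is bounded and not a.e. constant on

$$F=G_N\setminus B(x_0,1/N).$$

Let $\mathcal V\subset L^\infty(F)$ be a finite-dimensional space whose nonzero elements are nonzero a.e. on $F$. Let $\bar f_1,\dots,\bar f_L$ be an orthonormal basis, in $L^2(F)$, of $\mathcal W=\sum_{i=0}^kb^i\mathcal V\subset L^\infty(F)$.

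If $(\alpha,\gamma)\in\mathbb C^2\setminus\{0\}$ and $0\ne\psi\in\mathcal V$, then $(\alpha+\gamma b)^k\psi$ is a nonzero element of $\mathcal W$. By compactness of the unit spheres of $\mathbb C^2$ and $\mathcal V$, and by homogeneity,

$$\sum_{l}\Big|\int_F(z-b)^k\,\psi\,f_l\Big|\ge c\,(1+|z|)^k\|\psi\|_{L^\infty(F)}\qquad(z\in\mathbb C,\ \psi\in\mathcal V).$$

For a.e. $x\notin\overline F$,

$$T_b^kf_l(x)=\int_F(b(x)-b(y))^kK(x,y)f_l(y)\,dy,$$

and $|b(x)-b(y)|^k\le C\beta(x)$ for $y\in F$. Hence there is $\varepsilon_0>0$ such that, for a.e. $x\notin\overline F$ and every $\psi\in\mathcal V$,

$$\|K(x,\cdot)-\psi\|_{L^\infty(F)}\le\varepsilon_0\|\psi\|_{L^\infty(F)}\quad\Longrightarrow\quad\beta(x)\|\psi\|_{L^\infty(F)}\le C\sum_l|T_b^kf_l(x)|.\tag{6}$$

The last sum belongs to $Y$. We apply (6) with two choices of $\mathcal V$.

*Local integrability.* Take $\psi=K(x_0,\cdot)$, which is nonzero a.e., and $\mathcal V=\mathbb C\psi$. The hypothesis of (6) holds in a neighbourhood $U$ of $x_0$, so $\beta1_U\in Y$. Since $x_0$ was arbitrary, $\beta1_B\in Y$ for every ball $B$.

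*Integrability at infinity.* Fix one such set $F$. Let $\mathcal V$ be the polynomials of degree at most $d$, and put $\psi_x(y)=|x|^{-n-d}P(x-y)$. Uniformly for $y\in F$,

$$K(x,y)=\psi_x(y)\big(1+O(|x|^{-1})\big)\qquad(|x|\to\infty).$$

So (6) applies with $\psi=\psi_x$ for all large $|x|$. All norms on $\mathcal V$ are equivalent, so for $|x|>2R$,

$$\kappa'_R(x)\le2^{n+d}\|\psi_x\|_{L^1(B_R)}\le C_R\|\psi_x\|_{L^\infty(F)}.$$

Thus $\beta\kappa_R'1_{B^c}\in Y$ for a large ball $B$. Since $\kappa'_R$ is bounded, also $\beta\kappa_R'1_B\in Y$. ∎

**Corollary 5.** *Let $1<q<p<\infty$ and $b\in L^1_{\rm loc}$.*

1. *Let $u\in A_p$, $v\in A_q$, and let $T$ be a non-degenerate Calderón–Zygmund operator with a Dini kernel. Then compactness of $[b,T]:L^p(u)\to L^q(v)$, its boundedness, and (1) are equivalent.*
2. *Let $0\ne\Omega\in L\log L(S^{n-1})$ have mean zero. Then compactness of $[b,T_\Omega]:L^p\to L^q$, its boundedness, and $b\in\dot L^r$ are equivalent.*

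Part 1 removes the logarithm from the kernel hypothesis in [HO]. Part 2 replaces $L^s$ in [HLTY] by $L\log L$.

*Proof.* For part 1, by [HLS] we only need to show that (1) implies compactness. We may assume that $b$ is not constant. By [HLS], (1) makes $[b,T]$ bounded, and also the commutators with the Riesz transforms $R_1,\dots,R_n$. Apply Lemma 4 to each $R_j$ and use

$$\sum_j\frac{|x_j-y_j|}{|x-y|^{n+1}}\ge\frac1{|x-y|^{n}}.$$

This gives $(1+|b|)(1+|x|)^{-n}\in L^p(u)'\cap L^q(v)$. Hence (I) holds for $T$, and Theorem B applies.

For part 2, by [H1] we only need to show that $b\in L^r$ implies compactness. Boundedness follows from Hölder's inequality, since $T_\Omega$ is bounded on $L^p$ and $L^q$.

For $j\geq0$ let $K_j(z)=|\Omega(z)||z|^{-n}1_{\{2^jR<|z|\le2^{j+1}R\}}$. Then $\|K_j*1_{B_R}\|_1\le C_R$. A ray meets a ball of radius $R$ in a segment of length at most $2R$, so polar coordinates give $\|K_j*1_{B_R}\|_\infty\le C2^{-j}$.

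Interpolating and summing over $j$ shows that $\kappa_R,\kappa_R'\in L^s$ for every $s>1$. Now (I) follows from Hölder's inequality, because $1/p'=1/r+1/q'$ and $1/q=1/r+1/p$. ∎

## 5. Proof of the positive part of Theorem C

In all four cases $\sigma_s\perp\omega_s$. Partition $\mathbb R^n$ into Borel sets $Z_0,Z_1,Z_2$ such that $|Z_1|=|Z_2|=0$, the set $Z_1$ carries $\sigma_s$, and $Z_2$ carries $\omega_s$.

Choose increasing compact sets $G_N^i\subset Z_i$ that exhaust $Z_i$ up to a $(\sigma+\omega)$-null set, with $b,\sigma_a,\omega_a$ bounded on each. We apply Proposition 1 to a realization $S$ and its transpose, with

$$E_N=G_N^0\cup G_N^1,\qquad F_N=G_N^0\cup G_N^2 .$$

The operator $1_{F_N}S1_{E_N}$ has four blocks. By (R2), the block from $G_N^0$ to itself is $f\mapsto1_{G_N^0}[b,T](f\sigma_a)$. It is compact from $L^\infty$ to $L^1$ by Lemma 3. By (R1), the other three blocks have bounded kernels, so they are compact too. This proves (a).

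We next show that $\omega_s=0$ implies (b). Consider a measure $\rho=h\,dx+\rho_s$, where $h$ is bounded with bounded support and $\rho_s$ is a finite complex measure supported on a compact Lebesgue-null set. Define, Lebesgue-a.e.,

$$T\rho=Th+\int K(\cdot,y)\,d\rho_s(y).$$

Since $K$ is continuous, the transforms of a sequence of mollifications of $\rho_s$ converge a.e. to $T\rho_s$. By (5), the size bound on $K$, and Fatou's lemma,

$$\big|\{x\in B_R:|T\rho(x)|>t\}\big|\le\frac{C_R}t\int\frac{d|\rho|(y)}{(1+|y|)^{n}} .\tag{7}$$

If $\omega_s=0$, then (R1) and (R2) give

$$Sf=b\,T(f\sigma)-T(bf\sigma)\qquad\omega\text{-a.e., for }f\in\mathcal D_1 .$$

Let $(f_j)\subset\mathcal D_1$ be disjoint and bounded in $L^p(\sigma)$. Hölder's inequality and the integrability hypothesis give

$$\int|f_j|\,(1+|b|)(1+|y|)^{-n}\,d\sigma\to0 .$$

By (7), $b\,T(f_j\sigma)-T(bf_j\sigma)\to0$ locally in Lebesgue measure. As $\omega$ is absolutely continuous, (b) follows.

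By transposition, $\sigma_s=0$ implies (b′). Together with Lemma 2, we obtain:

- (b) holds if $\omega_s=0$ or $p>2$;
- (b′) holds if $\sigma_s=0$ or $q<2$.

Both hold in each of the four cases. Proposition 1 and the density of $\mathcal D_1$ show that $S$ is compact. ∎

## 6. Sharpness

### Example 1: condition (I) cannot be dropped

Let $n=1$ and $1<q<p\le2$. Choose disjoint intervals $I_j\subset[10,11]$, and nonzero functions $\phi\in C_c^\infty(0,2\pi)$ and $\psi_j\in C_c^\infty(I_j)$. Take the $\psi_j$ so small that

$$K(x,y)=\sum_{j\ge1}\phi(x)e^{ijx}\psi_j(y)\in C_c^\infty(\mathbb R^2).$$

The integral operator $T$ with this kernel is admissible. Take $b\in C_c^\infty$ equal to $1$ on $[0,2\pi]$ and to $0$ on $[10,11]$. Then $[b,T]=T$.

Let $u=\|\psi_j\|_{p'}^p$ on $I_j$, let $u=1$ elsewhere, and let $v=1$. The functional $f\mapsto\int f\psi_j$ has norm one on $L^p(I_j,u)$. Since $q<p\le2$,

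$$\|Tf\|_q\lesssim\Big(\sum_j\Big|\int f\psi_j\Big|^2\Big)^{1/2}\le\|f\|_{L^p(u)}.$$

The image of the unit ball contains all the functions $\phi e^{ijx}$, so $T$ is not compact. Transposition gives an example for $2\le q<p<\infty$.

### Example 2: one singular measure

Let $T$ be the Beurling transform, with kernel $K(\zeta,z)=-\pi^{-1}(\zeta-z)^{-2}$. Let $1<q<p\le2$. Let $\sigma$ be area measure on $\mathbb C$, let $\omega$ be normalized arc length on the unit circle, and put $b(z)=(1-|z|)_+^{1/p}$.

For $|z|<1$ define

$$Ug(z)=(1-|z|)\int\frac{g(\zeta)}{(\zeta-z)^2}\,d\omega(\zeta)=(1-|z|)\sum_{j\ge0}(j+1)\,\hat g(j+2)\,z^j .$$

Let $d\mu=(1-|z|)^{-1}d\sigma$ on the unit disc. Since $\int|\zeta-z|^{-2}d\omega=(1-|z|^2)^{-1}$, we have $\|Ug\|_\infty\le\|g\|_\infty$. Also,

$$\|Ug\|_{L^2(\mu)}^2=2\pi\sum_{j\geq0}\frac{(j+1)^2\,|\hat g(j+2)|^2}{(2j+2)(2j+3)}\lesssim\|g\|_{L^2(\omega)}^2 .$$

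By interpolation, $U:L^{p'}(\omega)\to L^{p'}(\mu)$ is bounded. This is the classical Littlewood–Paley inequality.

Put $S'g=\pi^{-1}(1-|z|)^{-1/p'}Ug$ in the disc, and $S'g=0$ outside it. Then

$$\|S'g\|_{L^{p'}(\sigma)}=\pi^{-1}\|Ug\|_{L^{p'}(\mu)}\lesssim\|g\|_{L^{q'}(\omega)}.$$

The kernel of $S'$ is $\pi^{-1}b(z)(\zeta-z)^{-2}=(b(\zeta)-b(z))K(\zeta,z)$. Its transpose $S$ is therefore a realization of $[b,T]$. It is the only one, by (R1) and $\sigma\perp\omega$.

The sequence $g_j=\zeta^{j+2}$ is weakly null in $L^{q'}(\omega)$, but

$$\|Ug_j\|_{L^{p'}(\mu)}^{p'}=2\pi(j+1)^{p'}\int_0^1(1-t)^{p'-1}t^{jp'+1}\,dt\ge c>0 .$$

So $S$ is not compact, and statement 2 of Theorem C fails whenever $p\le2$. By transposition, statement 3 fails whenever $q\ge2$. Together these examples show that statement 4 fails unless $q<2<p$.

### Example 3: a common singular part

Let $T$ again be the Beurling transform. Let $\sigma=\omega$ be length measure on $[0,1]\subset\mathbb C$, and take $b\in C_c^\infty(\mathbb C)$ with $b(z)=-z$ near $[0,1]$. On this segment the commutator kernel is $1/(\pi(x-y))$. Hence the finite Hilbert transform $H$ is a realization for all $1<q<p<\infty$.

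No realization $S$ is compact. Indeed, put $D=S-H$ and $a=D1$. By (R1), $D1_I$ vanishes outside $I$ for every interval $I$, so $D1_I=a1_I$. It follows that $Df=af$ for continuous $f$.

Let $e_j(x)=e^{ijx}$. By Plancherel's theorem, $e_{-j}He_j\to\mp i$ in $L^2[0,1]$ as $j\to\pm\infty$. If $S$ were compact, then $Se_j\to0$ in norm. This would force both $a=i$ and $a=-i$.

The proofs of Theorems B and C are now complete.

## 7. Multilinear commutators in the quasi-Banach range

Let $T$ be an $m$-linear Calderón–Zygmund operator with a Dini kernel, as in [HLTY, Section 3]. Write $\Delta=\sum_i|x-y_i|$. Then $|K|\le C\Delta^{-mn}$, and moving one variable by $h$, with $|h|\le\frac12\max_i|x-y_i|$, changes $K$ by at most $C\Delta^{-mn}\varphi(|h|/\Delta)$.

We assume the non-degeneracy condition of Oikari [O], which is implied by that of [HLTY]. It says that for every $y_1$ and $\rho>0$ there are $x,y_2,\dots,y_m$ with

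$$\max_i|x-y_i|\ge\rho,\qquad|K(x,y_1,\dots,y_m)|\ge c_0\rho^{-mn}.\tag{8}$$

Let $T_{b,1}^k$ be the $k$-th commutator with $b$ in the first argument. It is defined when $f_1$ is a test function and the other arguments are bounded with bounded support.

**Theorem D.** *Let $1<p_1,\dots,p_m<\infty$, $1/p=\sum_i1/p_i$, $0<q<p$ and $1/r=1/q-1/p$. Let $b$ be complex-valued and measurable, and assume (8). If $T_{b,1}^k:\prod_iL^{p_i}\to L^q$ is bounded with norm $A$, then*

$$\inf_{c\in\mathbb C}\|b-c\|_{kr}^k\lesssim A .$$

*Consequently, if $1/r<1/p_1'$, then compactness, boundedness and $b\in\dot L^{kr}$ are equivalent.*

The last sentence uses [HLTY, Theorem 3.5], which states that $b\in\dot L^{kr}$ implies compactness when $1/r<1/p_1'$.

The lower bound was known for $q>1$ and real $b$ [HLTY], and for $k=1$ and $q\ge1$ [O]. Both papers leave $q<1$ open. Li and Li [LL] treat complex symbols of higher-order commutators on $L^p$, and note that their method extends to the multilinear setting. Our proof refines the median and randomization arguments of [H1, HLTY] so as to avoid duality in $L^q$.

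*Proof.* Put $\lambda=2^{-n-3}$. For a cube $Q$ define

$$o(Q)=\inf\big\{t\ge0:\ |\{y\in Q:|b(y)-c|>t\}|\le\lambda|Q|\text{ for some }c\in\mathbb C\big\}.$$

**Step 1: testing one cube.** Let $o(Q)>0$. Apply (8) at the centre $y_1$ of $Q$ with $\rho=L\,\ell(Q)$, where $L$ is a large fixed constant. Let $Q^0,Q^2,\dots,Q^m$ be the translates of $Q$ centred at $x,y_2,\dots,y_m$.

By the size bound, these cubes lie in a fixed dilate $CQ$. For large $L$, the product $Q^0\times Q\times Q^2\times\dots\times Q^m$ is separated from the diagonal. By regularity, on this product $|K-K_Q|\le|K_Q|/10$ for a constant $K_Q$ with $|K_Q|\gtrsim|Q|^{-m}$.

Let $t=\max(o(Q),o(Q^0))$ and $\theta=1/(9k)$. Of the two cubes $Q$ and $Q^0$, let $Q'$ be one that attains the maximum, and let $Q''$ be the other.

- Since $o(Q'')<2t$, the function $b$ maps at least half of $Q''$ into a disc of radius $2t$. So for some $z\in\mathbb C$ we have $|b-z|\le\theta t$ on a subset of $Q''$ of measure $\gtrsim|Q|$.
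- Since $o(Q')>t/2$, we have $|b-z|>t/2$ on a subset of $Q'$ of measure greater than $\lambda|Q|$. On a further subset of measure $\gtrsim|Q|$, the argument of $b-z$ lies in an interval of length $\theta$.

We obtain sets $E_Q\subset Q$ and $F_Q\subset Q^0$ of measure $\gtrsim|Q|$. For $x\in F_Q$ and $y\in E_Q$, the numbers $b(x)-b(y)$ have modulus at least $t/4$ and lie in a sector of aperture at most $9\theta=1/k$. After shrinking $E_Q$ slightly, $b$ is bounded on it.

The integrand $(b(x)-b(y_1))^kK$ therefore lies in a sector of aperture less than $\pi/2$. The kernel representation gives

$$|T_{b,1}^k(1_{E_Q},1_{Q^2},\dots,1_{Q^m})|\gtrsim o(Q)^k\quad\text{a.e. on }F_Q.\tag{9}$$

**Step 2: summing over a sparse family.** Let $\mathcal S$ be sparse, meaning that its cubes contain pairwise disjoint subsets of at least half their measure. We use the standard estimate

$$\Big\|\sum_{Q\in\mathcal S}c_Q1_{CQ}\Big\|_s\lesssim\Big(\sum_{Q\in\mathcal S}c_Q^s|Q|\Big)^{1/s}\qquad(c_Q\ge0,\ 0<s<\infty).\tag{10}$$

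For $s\le1$ it is immediate. For $s>1$ it follows by duality and the maximal theorem.

Put $a_Q=o(Q)^k$ and $\Sigma=\sum_{Q\in\mathcal S}a_Q^r|Q|$. We claim that

$$\Sigma^{1/r}\lesssim A.\tag{11}$$

We may assume that $\mathcal S$ is finite and that every $a_Q$ is positive. Define

$$f_{1,Q}=a_Q^{r/p_1}1_{E_Q},\qquad f_{i,Q}=a_Q^{r/p_i}1_{Q^i}\quad(i\ge2),\qquad h=\max_{Q}a_Q^{r/q}1_{F_Q}.$$

Since $1+r/p=r/q$, estimate (9) gives

$$h\lesssim\Big(\sum_{Q_1,\dots,Q_m\in\mathcal S}\big|T_{b,1}^k(f_{1,Q_1},\dots,f_{m,Q_m})\big|^2\Big)^{1/2}.$$

The multiple Khintchine inequality holds for every $q>0$ [G, Appendix C.5]. With $m$ independent families of random signs, it combines with (10) to give

$$\|h\|_q^q\lesssim\mathbb E\Big\|T_{b,1}^k\Big(\sum_Q\epsilon_Q^1f_{1,Q},\dots,\sum_Q\epsilon_Q^mf_{m,Q}\Big)\Big\|_q^q\lesssim A^q\,\Sigma^{q/p}.$$

On the other hand, $F_Q\subset CQ$ and $|F_Q|\gtrsim|Q|$. So the Hardy–Littlewood maximal function satisfies $M(h^{q/2})\gtrsim a_Q^{r/2}$ on $Q$. By sparseness and the $L^2$ bound for $M$,

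$$\Sigma\lesssim\int M(h^{q/2})^2\lesssim\|h\|_q^q .$$

The last two displays prove (11).

**Step 3: conclusion.** Apply Lerner's local oscillation formula [L], in the form of [H2, Theorem 2.3], to $\operatorname{Re}b$ and $\operatorname{Im}b$. For each cube $Q_0$ it gives a constant $c_{Q_0}$ and two sparse families $\mathcal S_1,\mathcal S_2$ such that

$$|b-c_{Q_0}|\le2\sum_{l=1}^2\sum_{Q\in\mathcal S_l}o(Q)1_Q\quad\text{a.e. on }Q_0 .$$

By (10) and (11), $\|b-c_{Q_0}\|_{L^{kr}(Q_0)}\lesssim A^{1/k}$.

Take $Q_0=[-N,N]^n$. Restricting this estimate to $[-1,1]^n$ shows that the constants $c_{Q_0}$ are bounded. Pass to a convergent subsequence and apply Fatou's lemma. ∎
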